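\documentclass[11pt]{amsart}
\usepackage{geometry}
\usepackage{amssymb}

\newcommand\bC{{\mathbb C}}
\newcommand\bR{{\mathbb R}}
\newcommand\fg{{\mathfrak g}}
\newcommand\frk{{\mathfrak k}}
\newcommand\fp{{\mathfrak p}}
\newcommand\fn{{\mathfrak n}}
\newcommand\cA{{\mathcal A}}
\newcommand\cX{{\mathcal X}}
\newcommand\cO{{\mathcal O}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}

\begin{document}
\title[Spin-lowest $K$-types by interlacing]{Spin-lowest $K$-types of scattered
representations by interlacing}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Dong and Wong determined the spin-lowest $K$-types of the scattered representations of
$SO(2n+1,\bC)$, $Sp(2n,\bC)$ and $SO(2n,\bC)$. We give a short proof of their theorem.
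Each integer missing from twice the infinitesimal character yields, by the classical
interlacing rules, a linear inequality on all the $K$-types. The sum of these inequalities
leaves only one candidate for a spin-lowest $K$-type, and expresses it in closed form.
The proof uses neither the Littlewood--Richardson rule, nor the type $A$ case, nor the
uniqueness theorem of Barbasch, Dong and Wong.
\end{abstract}

\maketitle

\section{Introduction}

Throughout, $G$ is one of $SO(2n+1,\bC)$, $Sp(2n,\bC)$ and $SO(2n,\bC)$, viewed as a real
Lie group. Let $K$ be a maximal compact subgroup, and let $\fg=\frk+\fp$ be the
complexified Cartan decomposition.

Dirac cohomology, defined by Vogan, singles out a part $\widehat G^d$ of the unitary dual:
the irreducible unitary representations for which it does not vanish. Ding and Dong
\cite{DD} showed that $\widehat G^d$ is built from finitely many \emph{scattered}
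representations of $G$ and of its Levi factors. The Dirac cohomology of a member of
$\widehat G^d$ is carried by its spin-lowest $K$-types \cite{D}. The following is known
about them.
\begin{itemize}
\item Barbasch, Dong and Wong \cite{BDW} classified $\widehat G^d$ for the complex
classical groups. They proved that the spin-lowest $K$-type is unique and has multiplicity
one. For uniqueness results on general linear groups, see also \cite{DZ}.
\item In type $A$, Dong and Wong \cite{DW1} computed this $K$-type by an algorithm.
\item In types $B$, $C$ and $D$, they computed it for every scattered representation
\cite[Theorem 3.1]{DW2}.
\end{itemize}

The purpose of this paper is to reprove the last result, stated below as Theorem
\ref{thm-main}. The proof in \cite{DW2} starts from a candidate $\mu$. It shows that $\mu$
occurs by means of a Blattner-type formula, Kostant's theorem, stable tensor product rules
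and an explicit Littlewood--Richardson tableau. It then computes the spin norm of $\mu$.
Both steps build on \cite{DW1}, and uniqueness is imported from \cite{BDW}.

We argue in the opposite direction, using only \emph{necessary} conditions for a $K$-type
to occur. They add up to
\[
\|\delta-\rho\|^2\ \geq\ \|2\lambda-\rho\|^2+\|\delta-\mu\|^2
\]
for every highest weight $\delta$ of a $K$-type, where $\lambda$ gives the infinitesimal
character. A spin-lowest $K$-type has $\|\delta-\rho\|=\|2\lambda-\rho\|$, so it must be
$\mu$. Occurrence, the value of the spin norm and uniqueness are thus obtained at once.
Apart from the standard criterion \eqref{eq-par}, the only inputs are the shape of the
$K$-types of the unipotent representations and the classical branching laws.

The language of chains and the recipe for $\mu$ are due to Dong and Wong. Our inequalities
are elementary relatives of the Cauchy and Horn eigenvalue inequalities (see \cite{F}),
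and the last step is the usual argument for the point of a convex set nearest to a given
point. A comparison of coordinate sums akin to Lemma \ref{lem-branch}(a) appears in
\cite[Remark 3.6]{DW2}, and Lemma \ref{lem-delete} takes the place of the partition
identity in the proof of \cite[Proposition 3.10]{DW2}. Section \ref{sec-occ}, which is not
needed for Theorem \ref{thm-main}, adapts an argument of Barbasch and Pand\v zi\'c
\cite{BP}.

\subsection{Preliminaries}
Weights are written in the usual coordinates on $\bR^n$, with the standard inner product.
The half sum of the positive roots has coordinates
\[
\rho_j=n+1-j-\epsilon,\qquad \epsilon=\tfrac12,\ 0,\ 1\ \text{ in types }B,\ C,\ D
\text{ respectively}.
\]
We write $\{\eta\}$ for the dominant Weyl conjugate of $\eta$, and $V_\delta$ for the
$K$-type of highest weight $\delta$. Exponents inside a vector indicate repetition, and
$\omega_m:=(1^m,0^{n-m})$.

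\subsection{Spin-lowest $K$-type}
Every $\pi\in\widehat G^d$ has a Zhelobenko parameter $(\lambda,-w\lambda)$, with
$2\lambda$ dominant, integral and regular, and $w$ an involution of the Weyl group
\cite{BP}. It is \emph{scattered} if a reduced expression of $w$ involves all the simple
reflections. Put
\[
\tau:=2\lambda-\rho .
\]
A $K$-type $V_\delta$ of $\pi$ is \emph{spin-lowest} if it minimizes
$\|\{\delta-\rho\}+\rho\|$ among the $K$-types of $\pi$. Parthasarathy's inequality and
the theorem of Huang and Pand\v zi\'c \cite{HP} give the following criterion (see \cite{D}
or \cite[Section 2.3]{BDW}): for $\pi\in\widehat G^d$, the spin-lowest $K$-types exist and
are exactly the $K$-types $V_\delta$ of $\pi$ with
\begin{equation}\label{eq-par}
\{\delta-\rho\}=\tau .
\end{equation}

\subsection{The unipotent representations}
Let $G'$ be a group of the same type as $G$ and of rank $r\geq1$, with maximal compact
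subgroup $K'$. The table lists the unipotent representations $\pi_\cO$ of $G'$ that enter
the classification of $\widehat G^d$, labelled as in \cite[Theorem 1.1]{DW2}. The set
$\cX$ consists of the $r$ coordinates of $2\lambda$ for $\pi_\cO$. The last two columns
define an integer $s$ and a vector $\theta_{\cO,+}$ with $s$ coordinates. We have
$b\geq1$ and $b\geq b'\geq0$, with $b'>1$ in the last row.
\begin{center}\small
\renewcommand{\arraystretch}{1.25}
\begin{tabular}{|c|c|c|c|c|}
\hline
Type & $\cO$ & $\cX$ & $s$ & $\theta_{\cO,+}$\\ \hline
$B$ & $[2b+1,2b']$ & $\{1,3,\dots,2b-1\}\cup\{2,4,\dots,2b'\}$ & $2b'$ &
$(r-1,r-1,r-3,r-3,\dots)$\\
$C$ & $[2b]$ & $\{2,4,\dots,2b\}$ & $0$ & empty\\
$C$ & $[2b-1,1]$ & $\{1,3,\dots,2b-1\}$ & $1$ & $(r)$\\
$D$ & $[2b]$ & $\{0,2,\dots,2b-2\}$ & $0$ & empty\\
$D$ & $[2b,2b'-1,1]$ & $\{0,2,\dots,2b-2\}\cup\{1,3,\dots,2b'-1\}$ & $2b'$ &
$(r-1,r-2,\dots,r-s)$\\ \hline
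\end{tabular}
\end{center}
Put $\theta_\cO=(\theta_{\cO,+},0^{r-s})$. The $K'$-spectra of these representations are
given in \cite[Sections 5.4--5.6]{BP}, and restated in \cite[Theorem 3.1]{BDW}. We need
only this much: the highest weight $\eta$ of any $K'$-type of $\pi_\cO$ satisfies
\begin{equation}\label{eq-spectrum}
\eta_j=0\ \text{ for } j>s;\qquad\text{in type $B$, also }\
\eta_1=\eta_2,\ \eta_3=\eta_4,\ \dots,\ \eta_{s-1}=\eta_s .
\end{equation}

\section{Chains and holes}

The representations treated in \cite[Theorem 3.1]{DW2} have the form
\begin{equation}\label{eq-pi}
\pi={\rm Ind}_L^G\Big(\bigotimes_{i=1}^l\bC_{\chi_i}\otimes\pi_\cO\Big),\qquad
L=\prod_{i=1}^l GL(a_i)\times G' .
\end{equation}
Here $\chi_i$ is the unitary character of $GL(a_i)$ attached to a \emph{chain of type $A$}
\[
\cA_i=\{T_i,T_i-2,\dots,t_i\}
\]
of $a_i$ positive integers. Its restriction to $U(a_i)$ is $\det^{k_i}$, where
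$k_i=(T_i+t_i)/2$. The sets $\cA_1,\dots,\cA_l,\cX$ are disjoint, and their entries are
the coordinates $\Lambda_1>\dots>\Lambda_n$ of $2\lambda$. By \cite[Theorem 2.4]{DW2},
every scattered representation is of this form.

Order the chains so that $k_1\geq\dots\geq k_l$, and put $q=a_1+\dots+a_l=n-r$. We count
$\cX$ as the last chain, writing $\cA_{l+1}=\cX$, $a_{l+1}=r$ and
$T_{l+1}=X_1:=\max\cX$. The words \emph{earlier} and \emph{later} refer to this order. A
vector in $\bR^n$ is cut into consecutive \emph{blocks} of sizes $a_1,\dots,a_{l+1}$.

\subsection{Linked and nested chains}
The \emph{gaps} of $\cA_i$, $i\leq l$, are $T_i-1,T_i-3,\dots,t_i+1$. The gaps of $\cX$
are the positive integers below $X_1$ that are not in $\cX$. The table shows that these
are $X_1-1,X_1-3,\dots,X_1-2g+1$, where $g=r-s$ in type $C$ and $g=\max(r-s-1,0)$ in types
$B$ and $D$. It also shows that
\begin{equation}\label{eq-X1}
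X_1=2r-s-2\epsilon\quad\text{if } g>0 .
\end{equation}

\begin{definition}
Let $1\leq i<j\leq l+1$. The chains $\cA_i$ and $\cA_j$ are \emph{linked} if $t_i<T_j$. In
this case $T_j-t_i$ is odd, and we put
\[
p=\tfrac12(T_j-t_i+1),\qquad
\nu_{ij}=(p,p-1,p-2,\dots)\ \text{ with }\min(p,a_i,a_j)\text{ parts}.
\]
A chain of type $A$ is \emph{nested} in another chain if all its entries are gaps of that
chain.
\end{definition}

With our ordering, this is the notion of linkage in \cite[Definition 2.3]{DW2}, including
the exceptional pair $\{1\}$, $\{2b,\dots,4,2\}$ in type $C$.

\begin{lemma}\label{lem-chains}
Let $i\leq l$.
\begin{itemize}
\item[(a)] If $\cA_i$ is nested in $\cA_j$, then any third chain either is earlier than
$\cA_i$ and lies above $T_i$, or is later and lies below $t_i$.
\item[(b)] If $\cA_i$ is not nested, it has an entry $x$ such that all earlier chains lie
above $x$ and all later chains lie below $x$.
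\end{itemize}
\end{lemma}

\begin{proof}
(a) The two chains cover the positive integers in $[t_i-1,T_i+1]$. A third chain has steps
at most $2$, so it lies on one side of this interval. For a chain of type $A$, the side
determines the order. If the third chain is $\cX$, it lies below, since $\min\cX\leq2$.

(b) An earlier chain $\cA_j$ has $t_j>t_i$, for otherwise $k_j\geq k_i$ would make $\cA_i$
nested in it. Likewise a later chain has $T_j<T_i$. Let $T_{j'}$ be the largest entry of
all the later chains, and let $x$ be the least entry of $\cA_i$ above it. Suppose that
$t_j<x$ for some $j<i$. Then $x>t_i$, so $T_{j'}=x-1$. Both $t_j$ and $T_{j'}$ are gaps of
$\cA_i$, so they have the same parity, and $t_j<T_{j'}$. If $j'=l+1$, this puts $t_j$ in
$\cX$. If $j'\leq l$, it forces $\cA_j$ to lie below $\cA_{j'}$, against the ordering.
Both are impossible.
\end{proof}

\subsection{Holes}
A \emph{hole} is a positive integer $z<\Lambda_1$ which is not a coordinate of $2\lambda$.
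We give it the weight $c_z=1$. In type $B$ we also count $z=0$ as a hole, with
$c_0=\frac12$. Let $n_z$ be the number of coordinates of $2\lambda$ above $z$, and put
$f(x)=\sum_{z<x}c_z$. Counting the integers up to $\Lambda_j$ gives
\begin{equation}\label{eq-tau}
\Lambda_j=\rho_j+f(\Lambda_j),\qquad\text{that is,}\qquad \tau=\sum_z c_z\,\omega_{n_z}.
\end{equation}

A chain $\cA_i$ of type $A$ \emph{straddles} the hole $z$ if $t_i<z<T_i$. It then contains
$z+1$. Hence at most one chain straddles $z$, and none does if $z<X_1$. A nested chain
straddles no hole.

\begin{definition}\label{def-h}
Given a hole $z$, let $N$ be the total size of the chains of type $A$ lying entirely above
$z$, and put $u=n_z-N$. Define $h_z\in\bR^n$ as follows.
\begin{itemize}
\item[(I)] Let $z>X_1$. If some chain straddles $z$, it has $u$ entries above $z$; let $v$
be the number of its entries below $z$. Otherwise $u=0$, and we set $v=0$. Put
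\[ h_z=(1^N,0^v,1^u,0,\dots,0). \]
\item[(II)] Let $0<z<X_1$, so that $z=X_1-2u+1$ is a gap of $\cX$. With $N'=q-N$, put
\[ h_z=(1^N,0^{2N'+s},(-1)^u,0,\dots,0). \]
\item[(III)] Let $z=0$, in type $B$, so that $N=q$ and $u=r$. Put
\[ h_0=(1^q,\underbrace{-1,1,\dots,-1,1}_{s},(-1)^{r-s}). \]
\end{itemize}
\end{definition}

In (II), the $N'$ entries of type $A$ below $z$ are gaps of $\cX$. So $N'+u\leq g\leq r-s$,
and the vector does fit into $\bR^n$. In all cases $h_z$ has exactly $n_z$ non-zero
coordinates, each equal to $\pm1$.

\section{Spin-lowest $K$-type}

We recall the recipe of Dong and Wong. Start from
$\xi=(k_1^{a_1};\dots;k_l^{a_l};\theta_\cO)$.
\begin{itemize}
\item[(i)] For each linked pair $i<j\leq l$, add the parts of $\nu_{ij}$ to coordinates of
block $i$, and subtract them from coordinates of block $j$. Only coordinates not yet
altered are used. Call the resulting blocks $\theta_1,\dots,\theta_l$.
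\item[(ii)] If $\cA_i$ is linked with $\cX$, add the parts of $\nu_i:=\nu_{i,l+1}$ to
coordinates of $\theta_i$ that are still equal to $k_i$. Otherwise leave $\theta_i$ as it
is. Let $\mu_i$ be the result, in decreasing order.
\item[(iii)] If $\cA_{i_1},\dots,\cA_{i_j}$ are the chains linked with $\cX$, where
$i_1<\dots<i_j$, put $\mu_\cO=(\theta_{\cO,+};\nu_{i_j};\dots;\nu_{i_1};0,\dots,0)$.
\end{itemize}
Step (i) is \cite[Algorithm 2.2]{DW1}, whose three rules correspond to the three possible
values of $\min(p,a_i,a_j)$. Steps (ii) and (iii) are those of \cite[Theorem 3.1]{DW2}.

\begin{theorem}\label{thm-main}
Let $\pi$ be a scattered representation, or more generally any member of $\widehat G^d$ of
the form \eqref{eq-pi}. Then $\pi$ has exactly one spin-lowest $K$-type, and its highest
weight is $\mu=(\mu_1;\dots;\mu_l;\mu_\cO)$. Moreover, every $K$-type $V_\delta$ of $\pi$
satisfies
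\begin{equation}\label{eq-main}
\|\delta-\rho\|^2\geq\|\tau\|^2+\|\delta-\mu\|^2 .
\end{equation}
\end{theorem}

The theorem rests on two propositions. The first contains all the representation theory.
The second rewrites the recipe as a closed formula.

\begin{proposition}\label{prop-ineq}
For every $K$-type $V_\delta$ of $\pi$ and every hole $z$, we have
$\langle\delta-\rho,h_z\rangle\geq\langle\tau,\omega_{n_z}\rangle$.
\end{proposition}

\begin{proposition}\label{prop-formula}
We have $\mu=\rho+\sum_z c_zh_z$.
\end{proposition}

\begin{proof}[Proof of Theorem \ref{thm-main}]
Put $h=\sum_z c_zh_z=\mu-\rho$. By Proposition \ref{prop-ineq} and \eqref{eq-tau}, we have
$\langle\delta-\rho,h\rangle\geq\|\tau\|^2$. Also
$\langle h_z,h_{z'}\rangle\leq\min(n_z,n_{z'})=\langle\omega_{n_z},\omega_{n_{z'}}\rangle$,
whence $\|h\|^2\leq\|\tau\|^2$. Therefore
\[
\|\delta-\mu\|^2=\|\delta-\rho\|^2-2\langle\delta-\rho,h\rangle+\|h\|^2
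\leq\|\delta-\rho\|^2-\|\tau\|^2 ,
\]
which is \eqref{eq-main}. If $V_\delta$ is spin-lowest, then $\|\delta-\rho\|=\|\tau\|$ by
\eqref{eq-par}, and so $\delta=\mu$.
\end{proof}

\begin{example}
Take $G=SO(31,\bC)$ and the chains of \cite[Example 3.2]{DW2}:
\[
\{18,16,14,12\},\quad\{8\},\quad\{6,4\},\quad\cX=\{13,11,9,7,5,3,2,1\}.
\]
Here $s=2$, and the holes are $17$, $15$, $10$ and $0$. We find
\begin{gather*}
h_{17}=(0^3,1,0^{11}),\qquad h_{15}=(0^2,1^2,0^{11}),\qquad
h_{10}=(1^4,0^8,(-1)^2,0),\\
\rho+\tfrac12h_0=(15,14,13,12;11;10,9;7,7,5,4,3,2,1,0).
\end{gather*}
The sum of these four vectors is $(16,15,15,15;11;10,9;7,7,5,4,3,1,0,0)$. The recipe gives
the same weight, with $\nu_1=(1)$, $\nu_2=(3)$ and $\nu_3=(5,4)$.
\end{example}

\subsection{The inequalities}
Write $K_j$ for the compact group of rank $j$ and of the same type as $K$. For
$0\leq m<n$, let $M_m=U(m)\times K_{n-m}\subseteq K$.

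\begin{lemma}\label{lem-branch}
Let representations be labelled by their highest weights.
\begin{itemize}
\item[(a)] Suppose the $M_m$-type $\kappa$ occurs in $V_\delta$. If $\phi\in\bR^n$
satisfies $\phi_i\geq|\phi_j|$ whenever $i\leq m<j$, then
$\langle\delta,\phi\rangle\geq\langle\kappa,\phi\rangle$.
\item[(b)] If the $U(j-1)$-type $\eta$ occurs in the $U(j)$-type $\kappa$, then
$\kappa_{i+1}\leq\eta_i$.
\item[(c)] If the $K_{j-1}$-type $\eta$ occurs in the $K_j$-type $\kappa$, then
$|\kappa_{i+2}|\leq|\eta_i|$.
\end{itemize}
\end{lemma}

\begin{proof}
Let $\fn$ be the span of the positive root spaces of $\frk$ outside $M_m$, and let
$\bar\fn$ be its opposite. As an $M_m$-module, $V_\delta$ is a quotient of
$U(\bar\fn)\otimes V^{M_m}_\delta$. Every highest weight in this tensor product is $\delta$
plus a weight of $U(\bar\fn)$. So $\delta-\kappa$ is a sum of roots of $\fn$. These have
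the form $e_i\pm e_j$, $e_i+e_{i'}$, $e_i$ or $2e_i$ with $i,i'\leq m<j$, and all of them
pair non-negatively with $\phi$. This proves (a). Parts (b) and (c) are contained in the
classical interlacing laws \cite[Section 8.1]{GW}; for orthogonal groups, restrict twice.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop-ineq}]
We keep the notation of Definition \ref{def-h}. Let $\Sigma$ be the sum of the $N$ entries
of the chains of type $A$ lying above $z$. Let $\Sigma'$ be the sum of the other $u$
coordinates of $2\lambda$ above $z$. Put $k=k_i$ if $\cA_i$ straddles $z$, and $k=0$ if no
chain does. Since $\langle2\lambda,\omega_{n_z}\rangle=\Sigma+\Sigma'$, it suffices to
prove
\begin{equation}\label{eq-two}
\langle\delta,h_z\rangle\geq\Sigma+uk,\qquad
\langle\rho,\omega_{n_z}-h_z\rangle=\Sigma'-uk .
\end{equation}

By Frobenius reciprocity, $V_\delta$ contains an $(L\cap K)$-type
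$\det^{k_1}\boxtimes\dots\boxtimes\det^{k_l}\boxtimes\, V^{K'}_\eta$, with $\eta$ as in
\eqref{eq-spectrum}. Conjugating $L$ by an element of $U(q)$, we may place the factors of
the chains above $z$ first, followed by that of the straddling chain if there is one. Let
$m=N+u+v$ in case (I), and $m=N$ in cases (II) and (III). Then $L\cap K\subseteq M_m$, so
some $M_m$-type $\kappa$ of $V_\delta$ contains our $(L\cap K)$-type. Lemma
\ref{lem-branch}(a) applies to $\phi=h_z$. Thus it is enough to prove the inequality in
\eqref{eq-two} with $\kappa$ in place of $\delta$. The action of the center of $U(m)$ shows
that $\kappa_1+\dots+\kappa_m$ is $\Sigma+(u+v)k$ in case (I), and $\Sigma$ otherwise.

\smallskip\noindent{\bf (I)}
If no chain straddles $z$, there is nothing more to prove. Otherwise the $U(m)$-type
$(\kappa_1,\dots,\kappa_m)$ contains the character $\det^k$ of $U(u+v)$. Applying Lemma
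\ref{lem-branch}(b) $N$ times gives $\kappa_{N+1}\leq k$. Hence
\[
\langle\kappa,h_z\rangle=\Sigma+(u+v)k-(\kappa_{N+1}+\dots+\kappa_{N+v})\geq\Sigma+uk .
\]
The top $u$ entries of the straddling chain have mean $k+v$. So
$\Sigma'-uk=uv=\langle\rho,\omega_{n_z}-h_z\rangle$.

\smallskip\noindent{\bf (II)}
The $K_{r+N'}$-type $(\kappa_{N+1},\dots,\kappa_n)$ contains $V_\eta^{K'}$. Applying Lemma
\ref{lem-branch}(c) $N'$ times, we get $\kappa_j=0$ for $j>N+2N'+s$ from
\eqref{eq-spectrum}. Hence $\langle\kappa,h_z\rangle=\Sigma$. Next, by \eqref{eq-X1},
\[
\langle\rho,\omega_{n_z}-h_z\rangle=\sum_{j=1}^u(\rho_{N+j}+\rho_{N+2N'+s+j})
=\sum_{j=1}^u(X_1-2j+2)=\Sigma' .
\]

\smallskip\noindent{\bf (III)}
The last block of $\kappa$ is $\eta$. By \eqref{eq-spectrum} it is orthogonal to the last
block of $h_0$, so $\langle\kappa,h_0\rangle=\Sigma$. Finally, since $r=b+b'$ and $s=2b'$,
\[
\langle\rho,\omega_n-h_0\rangle=\tfrac12\big(r^2+s+(r-s)^2\big)=b^2+b'(b'+1)=\Sigma' .
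\qedhere
\]
\end{proof}

\subsection{Comparison with the recipe}
On each block, a hole will remove one step from a staircase, in the following sense.

\begin{lemma}\label{lem-delete}
Let $P\subseteq\{1,\dots,m\}$, and start from $(m,m-1,\dots,1)$. For each
$j\in\{1,\dots,m\}\setminus P$, subtract $1$ from the $j$ coordinates that follow the first
$\#\{p\in P\mid p>j\}$ coordinates. The result is the list of $P$ in decreasing order,
followed by zeros.
\end{lemma}

\begin{proof}
Treat the numbers $j$ in decreasing order. When $j$ is reached, the coordinates concerned
read $j,j-1,\dots,1$. The subtraction deletes $j$ and appends a zero.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop-formula}]
We first describe $h_z$ block by block, and claim:
\begin{itemize}
\item[$(*)$] if $i\leq l$ and $\cA_i$ does not straddle $z$, then $h_z$ is constant on
block $i$, equal to $1$ if $\cA_i$ lies above $z$ and to $0$ if it lies below.
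\end{itemize}
The chains above $z$ are earlier than those below $z$, so $(*)$ is clear when no chain
straddles $z$. Suppose that $\cA_j$ does, and let $x\in\cA_j$ be as in Lemma
\ref{lem-chains}(b). Let $m_+$ count the entries above $z$ of the later chains, and $m_-$
the entries below $z$ of the earlier chains. All of these are gaps of $\cA_j$, so $m_+<u$
and $m_-<v$. Moreover $m_-=0$ if $z<x$, and $m_+=0$ if $z>x$. Block $j$ is preceded by
$N-m_++m_-$ coordinates. Therefore
\begin{equation}\label{eq-blocks}
h_z=\big(1^{N-m_+},0^{m_-};\
\underbrace{1^{m_+},0^{v-m_-},1^{u-m_+},0^{m_-}}_{\text{block }j};\ 1^{m_+},0,\dots,0\big),
\end{equation}
and $(*)$ follows.

Now we compute each block of $\rho+\sum c_zh_z$. A gap is called \emph{filled} if it is
not a hole. In the first two cases below we fix $i\leq l$, drop the index from $T_i$,
$t_i$, $k_i$, $a_i$, and put $d=a_1+\dots+a_{i-1}$.

\smallskip\noindent{\bf A chain $\cA_i$ nested in $\cA_j$.}
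By $(*)$, block $i$ is that of $\rho$ plus the constant $f(t)=f(T)$. By Lemma
\ref{lem-chains}(a), only $\cA_j$ is linked with $\cA_i$. Let $p$ belong to this pair, and
note that $a\leq p\leq a_j$. If $j>i$, then $\cA_j$ has $p$ entries above $t$, so
$t=\Lambda_{d+a+p}$. By \eqref{eq-tau}, the block ends with
$\rho_{d+a}+f(t)=t+p=k+p-a+1$. It is thus $(k+p,\dots,k+p-a+1)=\mu_i$. If $j<i$, then
$\cA_j$ has $p$ entries below $T$, so $T=\Lambda_{d-p+1}$. The block begins with
$\rho_{d+1}+f(T)=T-p=k-(p-a+1)$, and is $(k-(p-a+1),\dots,k-p)=\mu_i$.

\smallskip\noindent{\bf A chain $\cA_i$ that is not nested.}
Take $x$ as in Lemma \ref{lem-chains}(b), with $u_0$ entries of $\cA_i$ above it and $v_0$
below. Then $x=k+v_0-u_0$ and $x=\Lambda_{d+u_0+1}$. By \eqref{eq-tau}, adding $f(x)$ to
block $i$ of $\rho$ gives $k^a+(v_0,\dots,1,0,-1,\dots,-u_0)$. By $(*)$ and
\eqref{eq-blocks}, block $i$ of $\rho+\sum c_zh_z$ is therefore
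\[
k^a+(v_0,\dots,1,0,-1,\dots,-u_0)-\sum_{t<z<x}(0^{m_+},1^v,0,\dots,0)
+\sum_{x<z<T}(0,\dots,0,1^u,0^{m_-}),
\]
where $u,v,m_\pm$ depend on the hole $z$. Label the gaps of $\cA_i$ below $x$ by
$1,\dots,v_0$ from the bottom, and those above $x$ by $1,\dots,u_0$ from the top. A hole in
the first sum has label $v$, and $m_+$ counts the filled gaps below $x$ with a larger
label. The second sum is the mirror image of the first. Apply Lemma \ref{lem-delete} at
both ends. It shows that the block consists, in decreasing order, of
\begin{itemize}
\item $k$ plus the label of each filled gap below $x$,
\item copies of $k$,
\item $k$ minus the label of each filled gap above $x$.
\end{itemize}
The gaps below $x$ are filled by the later chains $\cA_j$ linked with $\cA_i$. Such a chain
fills $T_j,T_j-2,\dots$, until either it or the gaps run out. The labels of these gaps are
$p,p-1,\dots$, the parts of $\nu_{ij}$. Likewise an earlier linked chain $\cA_j$ fills
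$t_j,t_j+2,\dots$, whose labels are the parts of $\nu_{ji}$. So the block is $\mu_i$.

\smallskip\noindent{\bf The chain $\cX$.}
The vectors $h_z$ of case (I) vanish on the last block. By the table, the last block of
$\rho$, or of $\rho+\frac12h_0$ in type $B$, is $(\theta_{\cO,+};g,g-1,\dots,1)$, possibly
followed by a zero. Label the gaps of $\cX$ by $1,\dots,g$ from the top. A hole of case
(II) has label $u$, and $N'$ counts the filled gaps with a larger label. It contributes
$(0^{s+N'},(-1)^u,0,\dots,0)$ to the last block. By Lemma \ref{lem-delete}, the block is
$\theta_{\cO,+}$, then the labels of the filled gaps in decreasing order, then zeros. A
chain $\cA_i$ linked with $\cX$ fills the gaps whose labels are the parts of $\nu_i$, and
later chains fill lower gaps. So the block is $\mu_\cO$.
\end{proof}

\section{On the non-vanishing hypothesis}\label{sec-occ}

The hypothesis $\pi\in\widehat G^d$ is part of the definition of a scattered
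representation. It served only to produce a $K$-type with $\|\delta-\rho\|\leq\|\tau\|$.
Such a $K$-type can also be produced directly, by the method of \cite[Theorem 2.4]{BP}. For
this we use the fact, from \cite[Sections 5.4--5.6]{BP}, that $\theta_\cO$ is a $K'$-type
of $\pi_\cO$ satisfying \eqref{eq-par} for $G'$.

\begin{proposition}
Let $\pi$ be as in \eqref{eq-pi}, with no assumption on its Dirac cohomology. Then $V_\mu$
occurs in $\pi$, and $\{\mu-\rho\}=\tau$.
\end{proposition}

\begin{proof}
We work with Lie algebra representations, and mark those of $L\cap K$ by a superscript
$L$. Let $\Lambda'$ be the conjugate of $2\lambda$ whose blocks are the chains, each in
decreasing order. It defines a positive system $\Psi\supseteq\Delta_L^+$. The character of
$V_\rho$ is $\prod_{\alpha\in\Psi}(e^{\alpha/2}+e^{-\alpha/2})$. Hence $V_\rho$ restricts
to $V^L_{\rho_L}\otimes S$, where $S$ is the spin module for the roots outside $L$. The
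$\Psi$-highest weight of $V_\tau\otimes S$ is $\Lambda'-\rho_L$, so
\[
V_\tau\otimes V_\rho\supseteq V^L_{\Lambda'-\rho_L}\otimes V^L_{\rho_L}.
\]
The inducing representation contains $V^L_\xi$, and $\xi-\rho_L$ is conjugate to
$\Lambda'-\rho_L$ under the Weyl group of $L$. By \cite{PRV}, the module with extremal
weight $\xi-\rho_L$ occurs in $V^L_\xi\otimes(V^L_{\rho_L})^*$. Thus $V^L_\xi$ occurs in
$V_\tau\otimes V_\rho$. By Frobenius reciprocity, some constituent $V_\delta$ of
$V_\tau\otimes V_\rho$ occurs in $\pi$.

Now $\delta-\rho$ is a weight of $V_\tau$, so $\|\delta-\rho\|\leq\|\tau\|$. The proof of
\eqref{eq-main} did not use Dirac cohomology, and it gives $\delta=\mu$ and
$\|\mu-\rho\|=\|\tau\|$. So $\mu-\rho$ is an extremal weight of $V_\tau$.
\end{proof}

\end{document}
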